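\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Transcendental extension of rational identities]
{Transcendental extension of rational hypergeometric identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational beta integral of Sarkissian and Spiridonov is extended to arbitrary complex
values of its discrete parameters. The summation lattice is shifted by a root of an explicit
trigonometric equation. The same is done in every rank for the $C_n$ beta integrals of
type I and of type II (Selberg type). For generic parameters the equation for the shift is solvable,
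and it is necessary as well as sufficient for the product formula.
\end{abstract}

\maketitle

\vspace{1.0em}

Let us treat the ratio of Euler gamma functions
$$
\G(u|u')=\frac{\Gamma(u)}{\Gamma(1-u')}
$$
as a function of two independent complex variables. For $u-u'\in\Z$ it is the gamma function
over the field of complex numbers. For $u+u'\in\Z$ it is a rational function, the Pochhammer symbol
$(1-u')_{u+u'-1}$. We write $(a)_s=\Gamma(a+s)/\Gamma(a)$ for all complex $s$.
A sign $\pm$ in an argument denotes the product over both signs. Signs are taken in
parallel in $(a\pm b)_{s\pm t}$ and on the two sides of the bar in $\G$.

The rational restriction appeared in the work of Sarkissian and Spiridonov \cite{SS}. From a singular limit
of the hyperbolic beta integral they obtained the identity
\begin{multline}\label{rat}
\frac{1}{8\pi\ii}\sum_{N\in\Z+\nu}\int_{C_N}(y^2-N^2)
\prod_{k=1}^6\Big(1+\frac{a_k-N_k\pm(y-N)}{2}\Big)_{N_k-1\pm N}dy\\
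=\prod_{1\le j<k\le6}\Big(1+\frac{a_j+a_k-N_j-N_k}{2}\Big)_{N_j+N_k-1}.
\end{multline}
Here $\sum a_k=0$, $\sum N_k=2$, $\nu\in\{0,\frac12\}$ and $N_k\in\Z+\nu$. The poles of the factors with the upper
sign lie to the left of $C_N$, and the other poles lie to the right. They suggested that all cases of \eqref{rat}
might correspond to some unknown transcendental hypergeometric beta integrals.
Multivariable rational identities were later derived by the same limit in \cite{SS2}.
For the complex restriction, beta integrals of this kind were evaluated in \cite{Ner,DM,SS1},
and there is also a complex Selberg integral in Mellin--Barnes form (see \cite{SS2}).
In all these formulas $u'$ is tied to $u$ by an integrality condition.

In this paper the integrality condition is removed. We show that \eqref{rat} holds for complex $N_k$, up to an
explicit trigonometric factor, as soon as $\cos2\pi\nu$ solves a certain quadratic equation (Corollary 1).
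This gives transcendental beta integrals with ten free parameters which contain all cases of \eqref{rat}.
They form the rank one case of two formulas for the root system $C_n$, one of type I (Theorem 1) and
one of type II (Theorem 2). Theorem 3 shows that the condition on $\nu$ in these formulas can be met for
generic parameters and cannot be weakened. Each theorem is stated after its proof.

We use no hyperbolic limits. The only hypergeometric input consists of two formulas of Gustafson quoted below.
Derkachov and Manashov \cite{DM} applied Gustafson's sum and determinant representations to the complex case,
and they also obtained the balanced integral of rank $n$ from the unbalanced one of rank $n+1$.
We borrow both ideas. The passage from type I to type II is the double integral
method of Anderson and Gustafson \cite{And,G90}.

\medskip

Put
$$
[u]=\frac{\sin\pi u}{\pi}=\frac1{\Gamma(u)\Gamma(1-u)},\qquad \|u\|=1+|u|,
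$$
so that $[u\pm v]=[u]^2-[v]^2$. For $x\in\CC^n$ let
\begin{gather*}
\Delta_n(x)=\prod_{i}2x_i\prod_{i<j}(x_j^2-x_i^2),\qquad
\delta_n(x)=\prod_{i}[2x_i]\prod_{i<j}[x_j\pm x_i],\\
\M_n(F)=\frac{(-1)^n}{2^nn!}\int_{(\ii\R)^n}F(x)\frac{dx}{(2\pi\ii)^n}.
\end{gather*}
For lists of parameters $\alpha=(\alpha_k)$ and $\beta=(\beta_k)$ define
\begin{gather*}
f_\alpha(x)=\Delta_n(x)\prod_{i,k}\Gamma(\alpha_k\pm x_i),\qquad
g_\beta(x)=\frac{\Delta_n(x)}{\prod_{i,k}\Gamma(1-\beta_k\pm x_i)},\\
\Phi_\beta(x)=\sum_{N\in\Z^n}g_\beta(x+N),\\
\Pi(\alpha)=\prod_{j<k}\Gamma(\alpha_j+\alpha_k),\qquad
\Pi^*(\beta)=\prod_{j<k}\frac1{\Gamma(1-\beta_j-\beta_k)}.
\end{gather*}
When the lists have length $2n+2$, Gustafson's $C_n$ analogues of the de Branges--Wilson integral \cite{G94}
and of the Dougall sum \cite{G87,G94} (see also \cite[Section 2.3]{DM}) read
\begin{align}
\M_n(f_\alpha\delta_n)&=\frac{\Pi(\alpha)}{\Gamma(\sum\alpha_k)},&& \re\alpha_k>0,\label{G1}\\
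\Phi_\beta(x)&=\Gamma\big(1-\textstyle\sum\beta_k\big)\,\Pi^*(\beta)\,\delta_n(x),&& \re\textstyle\sum\beta_k<1.\label{G2}
\end{align}
Stirling's formula and the reflection formula give, locally uniformly in $a$ and $b$,
\begin{equation}\label{stir}
\begin{aligned}
|\Gamma(a\pm x)|&\le C\|x\|^{2\re a-1}e^{-\pi|\im x|},&& x\in\ii\R,\ \re a>0,\\
|\Gamma(1-b\pm x)|^{-1}&\le C\|x\|^{2\re b-1}e^{\pi|\im x|},&& x,b\in\CC.
\end{aligned}
\end{equation}

Now take lists of length $2n+4$ such that
\begin{equation}\label{bal1}
\sum_{k=1}^{2n+4}\alpha_k=\sum_{k=1}^{2n+4}\beta_k=1,\qquad \re\alpha_k>0.
\end{equation}
For an arbitrary vector $\nu\in\CC^n$ we shall evaluate
\begin{equation}\label{I}
\I=\frac1{2^nn!}\sum_{N\in\Z^n+\nu}\int_{(\ii\R)^n}f_\alpha(x)g_\beta(N-x)\frac{dx}{(2\pi\ii)^n}
=\M_n\big(f_\alpha(x)\Phi_\beta(x-\nu)\big).
\end{equation}
By \eqref{stir},
$$
|f_\alpha(x)|\le C\prod_i\|x_i\|^{-3}e^{-(2n+4)\pi|\im x_i|},\qquad
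|g_\beta(x)|\le C\prod_i\|x_i\|^{-3}e^{(2n+4)\pi|\im x_i|},
$$
on $(\ii\R)^n$ and on $\CC^n$, respectively. Hence \eqref{I} converges absolutely.

Let $V$ be the span of $\sin2\pi l\xi$, $1\le l\le n+1$. Another basis of $V$ is $[2\xi][\xi]^{2j}$, $0\le j\le n$.
Let $\A$ be the span of the determinants $\det(\varphi_j(x_i))_{i,j=1}^n$ with $\varphi_j\in V$.
It has the basis $E_1,\dots,E_{n+1}$, where $E_l$ is formed from all the sines except $\sin2\pi l\xi$.
The function $\Phi_\beta$ is entire and antisymmetric. In each variable it is odd, $1$-periodic and
$o(e^{2\pi(n+2)|\im x_i|})$ as $\im x_i\to\pm\infty$. By Liouville's theorem, $\Phi_\beta\in\A$.

The exterior product gives a nondegenerate bilinear pairing of $\A$ with $V$. For
$\chi=\det(\varphi_j(x_i))_{i,j=1}^n$ and $\varphi_{n+1}\in V$ we normalize it by
\begin{equation}\label{pair}
\det\big(\varphi_j(x_i)\big)_{i,j=1}^{n+1}=\langle\chi,\varphi_{n+1}\rangle\,\delta_{n+1}(x_1,\dots,x_{n+1}).
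\end{equation}
The functions $\chi_\xi(x)=\delta_n(x)\prod_i[\xi\pm x_i]=\delta_{n+1}(x,\xi)/[2\xi]$ lie in $\A$.
Expanding \eqref{pair} along the last column and setting $x_{n+1}=\xi$, we get
\begin{equation}\label{chi}
\langle\chi_\xi,S\rangle=S(\xi)/[2\xi],\qquad S\in V.
\end{equation}
In particular, the $\chi_\xi$ span $\A$. Finally, put
\begin{equation}\label{S}
S_\alpha(\xi)=\prod_{k=1}^{2n+4}[\alpha_k+\xi]-\prod_{k=1}^{2n+4}[\alpha_k-\xi]
=\sum_{l=1}^{n+1}s_l(\alpha)\sin2\pi l\xi .
\end{equation}
The term with $l=n+2$ is absent whenever $\sum\alpha_k\in\Z$.

The evaluation of \eqref{I} rests on the following two formulas:
\begin{align}
\M_n(f_\alpha\chi)&=\Pi(\alpha)\,\langle\chi,S_\alpha\rangle,\qquad \chi\in\A,\label{MB}\\
\langle\Phi_\beta,S_\beta\rangle&=\Pi^*(\beta).\label{Ram}
\end{align}
For $\chi=\chi_{\alpha_k}$ the first one is Gustafson's generalization of the Rahman integral \cite{G92}.

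To prove \eqref{MB}, let $\chi=\det(\varphi_j(x_i))$. Since $\Delta_n=\det(2x_i^{2j-1})$, Andr\'eief's identity gives
$$
\M_n(f_\alpha\chi)=\det\big(c_i(\varphi_j)\big)_{i,j=1}^n,\qquad
c_i(\varphi)=-\int_{\ii\R}x^{2i-1}\varphi(x)\prod_k\Gamma(\alpha_k\pm x)\frac{dx}{2\pi\ii}.
$$
The same holds in $n+1$ variables with the same parameters. The function
$h(x)=\prod_k\Gamma(\alpha_k+x)/\Gamma(1-\alpha_k+x)$ is holomorphic for $\re x\ge0$, where
$h(x)=x^{-2n-2}(1+O(x^{-1}))$ at infinity. Also $S_\alpha(x)\prod_k\Gamma(\alpha_k\pm x)=h(-x)-h(x)$.
Replacing the segment of integration by the right semicircle, we find
$$
c_i(S_\alpha)=\lim_{T\to\infty}2\int_{-\ii T}^{\ii T}x^{2i-1}h(x)\frac{dx}{2\pi\ii}
=\begin{cases}0,&i\le n,\\ 1,&i=n+1.\end{cases}
$$
So for $\varphi_{n+1}=S_\alpha$ the determinant $\det(c_i(\varphi_j))$ of order $n+1$ equals that of order $n$.
By \eqref{pair} and \eqref{G1} in $n+1$ variables, the former is $\Pi(\alpha)\langle\chi,S_\alpha\rangle$.
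This proves \eqref{MB}.

To prove \eqref{Ram}, put $b=\beta-e_1$, where $e_k$ are the coordinate vectors, so that $\sum b_k=0$.
Let $w(x)=\prod_k\Gamma(1-b_k\pm x)^{-1}$. For a polynomial $P(X)$ of degree at most $n$ set
$$
\Psi(P)(x)=\sum_{N\in\Z}2(x+N)P\big((x+N)^2\big)w(x+N).
$$
As before, $\Psi(P)\in V$. Formula \eqref{G2} in $n+1$ variables says that
\begin{equation}\label{Psi}
\det\big(\Psi(X^{j-1})(x_i)\big)_{i,j=1}^{n+1}=\Pi^*(b)\,\delta_{n+1}.
\end{equation}
The shift $b\to b+e_k$ multiplies $w(x)$ by $b_k^2-x^2$. Hence $\Phi_{b+e_k}$ is the determinant formed from
$\Psi((b_k^2-X)X^{j-1})$, $1\le j\le n$. The coefficient determinant of the polynomials
$(b_k^2-X)X^{j-1}$ and $P$ vanishes if $P(b_k^2)=0$ and equals $1$ for $P=1$. Therefore
\begin{equation}\label{ev}
\langle\Phi_{b+e_k},\Psi(P)\rangle=\Pi^*(b)\,P(b_k^2).
\end{equation}
Define $Q$ by $2xQ(x^2)=\prod_k(b_k+x)-\prod_k(b_k-x)$. Its degree is at most $n$, because $\sum b_k=0$.
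The function $H(x)=w(x)\prod_k(b_k+x)$ satisfies
$$
H(x)-H(x-1)=2xQ(x^2)w(x).
$$
By the reflection and Stirling formulas, $H(x+N)\to\prod_k[b_k+x]$ and $H(x-N)\to\prod_k[b_k-x]$ as $N\to+\infty$.
So the series $\Psi(Q)$ telescopes to $S_b=-S_\beta$. Now \eqref{ev} gives
$$
\langle\Phi_\beta,S_\beta\rangle=-\Pi^*(b)\,Q(b_1^2)=-\Pi^*(b)\prod_{k>1}(b_1+b_k)=\Pi^*(\beta),
$$
which is \eqref{Ram}.

It remains to account for the shift $\nu$. Introduce the normalized permanents
\begin{equation}\label{mu}
\mu_l(\nu)=\frac1{n!}\sum_{(j_1,\dots,j_n)}\prod_{i=1}^n\cos2\pi j_i\nu_i,\qquad l=1,\dots,n+1,
\end{equation}
where $(j_1,\dots,j_n)$ runs over the orderings of $\{1,\dots,n+1\}\setminus\{l\}$. Let $D_\nu$ be the operator on $V$
which multiplies $\sin2\pi l\xi$ by $\mu_l(\nu)$. The kernel $f_\alpha$ is antisymmetric and odd in each variable, so in \eqref{I}
we may replace $\Phi_\beta(x-\nu)$ by its projection onto the functions with this symmetry.
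The odd part of $\sin2\pi j(x_i-\nu_i)$ is $\cos2\pi j\nu_i\,\sin2\pi jx_i$. Consequently, $E_l(x-\nu)$ projects to
$\mu_l(\nu)E_l(x)$. Since $\langle E_l,\sin2\pi j\xi\rangle=0$ for $j\ne l$, formula \eqref{MB} yields, for every $\nu$,
\begin{equation}\label{master}
\I=\Pi(\alpha)\,\langle\Phi_\beta,D_\nu S_\alpha\rangle .
\end{equation}
If $D_\nu S_\alpha=\kappa S_\beta$, the right-hand side is evaluated by \eqref{Ram}. We have proved the following statement.

\smallskip
{\bf Theorem 1.} Let $n\ge1$, and let $\alpha,\beta\in\CC^{2n+4}$ satisfy \eqref{bal1}. Suppose that $\nu\in\CC^n$ and
$\kappa\in\CC$ obey the equations
\begin{equation}\label{match}
\mu_l(\nu)\,s_l(\alpha)=\kappa\, s_l(\beta),\qquad l=1,\dots,n+1,
\end{equation}
with $s_l$ and $\mu_l$ given by \eqref{S} and \eqref{mu}. Then, with $x'=N-x$,
\begin{multline}\label{typeI}
\frac1{2^nn!}\sum_{N\in\Z^n+\nu}\int_{(\ii\R)^n}\Delta_n(x)\Delta_n(x')
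\prod_{i=1}^n\prod_{k=1}^{2n+4}\G(\alpha_k\pm x_i|\beta_k\pm x_i')\frac{dx}{(2\pi\ii)^n}\\
=\kappa\prod_{1\le j<k\le2n+4}\G(\alpha_j+\alpha_k|\beta_j+\beta_k),
\end{multline}
and the left-hand side converges absolutely.

\smallskip
Consider the case $n=1$ in detail. Here $\mu_1=\cos4\pi\nu$ and $\mu_2=\cos2\pi\nu$. Expanding \eqref{S}, we get
\begin{gather*}
16\pi^6S_\alpha(\xi)=B(\alpha)\sin2\pi\xi-A(\alpha)\sin4\pi\xi,\\
A(\alpha)=\sum_{k=1}^6\sin2\pi\alpha_k,\qquad B(\alpha)=\sum_{1\le j<k\le6}\sin2\pi(\alpha_j+\alpha_k).
\end{gather*}
Substitute
\begin{equation}\label{subs}
\alpha_k=\frac{N_k+a_k}2,\qquad \beta_k=\frac{N_k-a_k}2,\qquad x=\frac{N+y}2,\qquad x'=\frac{N-y}2.
\end{equation}
Then $\Delta_1(x)\Delta_1(x')=N^2-y^2$, and the functions $\G$ in \eqref{typeI} become the Pochhammer symbols in \eqref{rat}.

\smallskip
{\bf Corollary 1.} Let $N_k,a_k\in\CC$ satisfy $\sum N_k=2$, $\sum a_k=0$ and $\re(N_k+a_k)>0$. Define $\alpha,\beta$ by
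\eqref{subs} and take $C_N=-N+\ii\R$. If
\begin{equation}\label{rank1}
A(\alpha)\cos2\pi\nu=\kappa A(\beta),\qquad B(\alpha)\cos4\pi\nu=\kappa B(\beta),
\end{equation}
then \eqref{rat} holds with its right-hand side multiplied by $-\kappa$.
Such $\nu$ and $\kappa$ exist whenever $A(\beta)$ and $B(\beta)$ are not both zero.

\smallskip
For the last assertion, eliminate $\kappa$ to get $A(\alpha)B(\beta)\cos2\pi\nu=A(\beta)B(\alpha)\cos4\pi\nu$.
If $A(\beta)B(\alpha)\neq0$, this is a quadratic equation for $\cos2\pi\nu$. Otherwise $\nu=\frac14$ is a solution.
In the excluded case $S_\beta=0$, and the right-hand side of \eqref{rat} vanishes by \eqref{Ram}.
The restriction $\re(N_k+a_k)>0$ is lifted by the usual deformation of the contours.

Here are three illustrations. First, let $\nu\in\{0,\frac12\}$ and $N_k\in\Z+\nu$. Then $A(\alpha)\cos2\pi\nu=-A(\beta)$ and
$B(\alpha)=-B(\beta)$. So $\kappa=-1$, and we recover all cases of \eqref{rat}.

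Second, \eqref{rat} holds with $\nu=0$ and with no extra factor on the whole set
$A(\alpha)+A(\beta)=B(\alpha)+B(\beta)=0$. This set has dimension eight, whereas the rational identities form
five-dimensional families.

Third, the Fourier coefficients of $\Phi_\beta$ are integrals of $g_\beta$ over the real line, and
$\langle\sin2\pi x,\sin4\pi\xi\rangle=-4\pi^4$. Thus \eqref{Ram} becomes an integral of Ramanujan type,
$$
\int_\R\frac{x\,\big(A(\beta)\sin2\pi x+B(\beta)\sin4\pi x\big)}{\prod_{k=1}^6\Gamma(1-\beta_k\pm x)}\,dx
=\frac{\pi^2}{\prod_{j<k}\Gamma(1-\beta_j-\beta_k)},\qquad \sum_{k=1}^6\beta_k=1.
$$
Other integrals of this kind, and their connection with bilateral series, are studied in \cite{CV}.

\medskip

We pass to integrals of type II. Take $\alpha,\beta\in\CC^6$ and $\tau,\sigma\in\CC$ such that
\begin{equation}\label{bal2}
\begin{gathered}
\sum_{k=1}^6\alpha_k+(2n-2)\tau=\sum_{k=1}^6\beta_k+(2n-2)\sigma=1,\\
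\re\alpha_k>0,\qquad \re\tau>0,\qquad \re\sigma>-\frac1{2n}.
\end{gathered}
\end{equation}
Define
\begin{gather*}
f_{\alpha,\tau}=f_\alpha\prod_{i<j}\Gamma(\tau\pm x_i\pm x_j),\qquad
g_{\beta,\sigma}=\frac{g_\beta}{\prod_{i<j}\Gamma(1-\sigma\pm x_i\pm x_j)},\\
\Pi_n(\alpha,\tau)=\prod_{j=1}^n\frac{\Gamma(j\tau)}{\Gamma(\tau)}\prod_{k<l}\Gamma(\alpha_k+\alpha_l+(j-1)\tau),\\
\Pi_n^*(\beta,\sigma)=\prod_{j=1}^n\frac{\Gamma(1-\sigma)}{\Gamma(1-j\sigma)}\prod_{k<l}\frac1{\Gamma(1-\beta_k-\beta_l-(j-1)\sigma)}.
\end{gather*}
The singularities of $\Pi_n^*$ are removable. Form $\Phi_{\beta,\sigma}$ and $\I$ from these kernels as before. Let
$$
\rho(x)=\sum_{i<j}\big(|\im(x_i+x_j)|+|\im(x_i-x_j)|\big)+6\sum_i|\im x_i|.
$$
By \eqref{stir},
$$
|g_{\beta,\sigma}(x)|\le Ce^{\pi\rho(x)}\prod_{i<j}\|x_i\pm x_j\|^{2\re\sigma}\prod_i\|x_i\|^{-3-4(n-1)\re\sigma}.
$$
Since $1\le\|x_i\pm x_j\|\le\|x_i\|^2\|x_j\|^2$, this is at most $Ce^{\pi\rho(x)}\prod_i\|x_i\|^{-1-2/n}$.
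In the same way $|f_{\alpha,\tau}(x)|\le Ce^{-\pi\rho(x)}\prod_i\|x_i\|^{-3}$ on $(\ii\R)^n$. Also $\chi_\xi=O(e^{\pi\rho})$.
It follows that $\I$ converges absolutely, that $\Phi_{\beta,\sigma}\in\A$, and that both depend holomorphically on
the parameters in the convex domain \eqref{bal2}. The same is true of $\M_n(f_{\alpha,\tau}\chi)$ for $\chi\in\A$.

The role of \eqref{S} is now played by $S_{\alpha,\tau}(\xi)=[2\xi]R_n(\xi;\alpha,\tau)$, where
\begin{multline}\label{R}
R_n(\xi;\alpha,\tau)=\sum_{m=0}^n(-1)^m\frac{[2\xi+(n-2m)\tau]}{\prod_{j=-m}^{n-m}[2\xi+j\tau]}
\prod_{j=1}^m\frac{[(n+1-j)\tau]}{[j\tau]}\\
\times\prod_{k=1}^6\Big(\prod_{j=0}^{n-m-1}[\alpha_k+\xi+j\tau]\prod_{j=0}^{m-1}[\alpha_k-\xi+j\tau]\Big).
\end{multline}
Sums of this shape are familiar from the iterates of the Askey--Wilson operator \cite{Coo}. Put
$$
\gamma=(\alpha_1,\dots,\alpha_5,\alpha_6+(n-1)\tau),\qquad
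\tilde\alpha=\big(\alpha_1+\tfrac\tau2,\dots,\alpha_5+\tfrac\tau2,\alpha_6-\tfrac\tau2\big).
$$
Then $R_0=1$, and for arbitrary parameters
\begin{multline}\label{rec}
[2\xi]R_n(\xi;\alpha,\tau)=\prod_k[\gamma_k+\xi]\,R_{n-1}\big(\xi+\tfrac\tau2;\tilde\alpha,\tau\big)\\
-\prod_k[\gamma_k-\xi]\,R_{n-1}\big(\xi-\tfrac\tau2;\tilde\alpha,\tau\big).
\end{multline}
Indeed, compare the $m$-th term on the left with the $m$-th term of the first sum and the $(m-1)$-th term of the
second sum on the right. After cancelling common factors we are left with
\begin{multline*}
[2\xi][n\tau][z\pm\eta_m]=[2\xi-m\tau][(n-m)\tau][z\pm\eta_0]\\
+[2\xi+(n-m)\tau][m\tau][z\pm\eta_n],
\end{multline*}
where $z=\alpha_6+(n-2)\tau/2$ and $\eta_m=\xi+(n-2m)\tau/2$. The three coefficients are $[\eta_0\pm\eta_n]$,
$[\eta_m\pm\eta_n]$ and $[\eta_0\pm\eta_m]$, so the equality follows from $[u\pm v]=[u]^2-[v]^2$.
By \eqref{rec} and induction, $R_n$ is even and $1$-periodic in $\xi$, and it is entire in all its arguments.

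We claim that $S_{\alpha,\tau}\in V$ under the balancing condition, and that
\begin{align}
\M_n(f_{\alpha,\tau}\chi)&=\Pi_n(\alpha,\tau)\,\langle\chi,S_{\alpha,\tau}\rangle,\qquad\chi\in\A,\label{MB2}\\
\langle\Phi_{\beta,\sigma},S_{\beta,\sigma}\rangle&=\Pi_n^*(\beta,\sigma).\label{Ram2}
\end{align}
For $n=1$ these are \eqref{MB} and \eqref{Ram}. Let $n\ge2$, and assume the claim for $n-1$. By analyticity, it is enough to consider
real parameters with $\alpha_6>\tau/2$, and to prove \eqref{Ram2} for $(\beta,\sigma)=(\alpha,\tau)$.
The numbers $u=\alpha_6-\tau/2$ and $v=1-\gamma_6-\tau/2$ are then positive, and
$$
u+v+n\tau=1,\qquad \sum_k\gamma_k+(n-1)\tau=1.
$$
For $x\in\CC^n$ and $y\in\CC^{n-1}$ put
$$
F(x,y)=\Delta_n(x)\Delta_{n-1}(y)\prod_{i,j}\Gamma\big(\tfrac\tau2\pm x_i\pm y_j\big)
\prod_{i,k}\Gamma(\gamma_k\pm x_i)\prod_j\Gamma(u\pm y_j)\Gamma(v\pm y_j).
$$
In $y$ this is a balanced kernel of type I with parameters $\frac\tau2\pm x_i,\,u,\,v$. In $x$ it is one with
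parameters $\frac\tau2\pm y_j,\,\gamma_k$.

Apply $\M_n\M_{n-1}$ to $F(x,y)\chi_\xi(x)\chi_v(y)$ with real $\xi$. This function has constant sign on the contours,
so the order of integration is immaterial. We compute each inner integral by \eqref{MB} and \eqref{chi}.
In the integral over $y$ the pairing equals $[u+v]\prod_i[1-\gamma_6\pm x_i]$. We have $\Gamma(u+v)[u+v]=1/\Gamma(n\tau)$ and
$\Gamma(\gamma_6\pm x_i)\Gamma(1-\gamma_6\pm x_i)[1-\gamma_6\pm x_i]=1$. So the double integral is
$$
\frac{\Gamma(\tau)^n}{\Gamma(n\tau)}\,\M_n(f_{\alpha,\tau}\chi_\xi).
$$
If we integrate over $x$ first, the product $\Gamma(v\pm y_j)\Gamma(1-v\pm y_j)[v\pm y_j]=1$ drops out, and we obtain
\begin{multline*}
\frac{\Gamma(\tau)^{n-1}\Pi(\gamma)}{[2\xi]}\Big(\prod_k[\gamma_k+\xi]\,\M_{n-1}(f_{\tilde\alpha,\tau}\chi_{\xi+\tau/2})\\
-\prod_k[\gamma_k-\xi]\,\M_{n-1}(f_{\tilde\alpha,\tau}\chi_{\xi-\tau/2})\Big).
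\end{multline*}
The parameters $(\tilde\alpha,\tau)$ are balanced for rank $n-1$, and
\begin{equation}\label{Pirec}
\Pi_n(\alpha,\tau)=\frac{\Gamma(n\tau)}{\Gamma(\tau)}\,\Pi(\gamma)\,\Pi_{n-1}(\tilde\alpha,\tau).
\end{equation}
Thus the induction hypothesis and \eqref{rec} give $\M_n(f_{\alpha,\tau}\chi_\xi)=\Pi_n(\alpha,\tau)R_n(\xi;\alpha,\tau)$.
As a function of $\xi$, the product $[2\xi]\chi_\xi$ lies in $V$, and hence so does $S_{\alpha,\tau}$.
Now \eqref{MB2} follows from \eqref{chi}, because the $\chi_\xi$ span $\A$.

To prove \eqref{Ram2}, let $G$ be obtained from $F$ by replacing every factor $\Gamma(t)$ with $1/\Gamma(1-t)$, and consider
\begin{equation}\label{double}
\sum_{N\in\Z^n}\sum_{L\in\Z^{n-1}}\M_n\M_{n-1}\big(F(x,y)\,G(x+N,y+L)\big).
\end{equation}
We first check absolute convergence. Put $y_n=0$ and $d_{ij}=\|x_i\pm y_j\|$ for $1\le i,j\le n$. Then
$$
1+|x_i^2-y_j^2|\le d_{ij},\qquad (\|x_i\|\,\|y_j\|)^{1/2}\le d_{ij}\le\|x_i\|^2\|y_j\|^2 .
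$$
The exponential factors supplied by \eqref{stir} for $F$ and $G$ cancel each other. By the upper bound for $d_{ij}$, the remaining
power factor of each of these functions is at most a constant times
$$
W(x,y)=|\Delta_n(x)\Delta_{n-1}(y)|\prod_{i\le n}\|x_i\|^{-4}\prod_{i\le n,\ j<n}d_{ij}^{-1}.
$$
If $d_{pq}$ is the least entry of $(d_{ij})$, then $1+|x_i^2-x_p^2|\le2d_{iq}$ and $1+|y_j^2-y_q^2|\le2d_{pj}$.
Delete row $p$ and column $q$, and repeat. This produces a permutation $\varpi$ such that
$$
\prod_{i<j\le n}(1+|x_i^2-x_j^2|)(1+|y_i^2-y_j^2|)\le C\prod_{j\ne\varpi(i)}d_{ij}.
$$
Since $y_n=0$ and $d_{in}=\|x_i\|^2$, we conclude that for all complex $x,y$
$$
W(x,y)\le C\prod_{i\le n}\frac1{\|x_i\|\,d_{i\varpi(i)}}\prod_{j<n}\frac1{\|y_j\|}
\le C\prod_{i\le n}\|x_i\|^{-3/2}\prod_{j<n}\|y_j\|^{-3/2}.
$$
So \eqref{double} converges absolutely.

Each inner sum of integrals in \eqref{double} is of type I, and its two lists of parameters differ by an integer vector with
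zero sum. Such lists have the same polynomial \eqref{S}, so Theorem 1 applies with $\nu=0$ and $\kappa=1$.
The factors with $\gamma_6$ and $v$ cancel as before, because
$\G(t\pm x|t\pm x')\,\G(1-t\pm x|1-t\pm x')=1$ for $x-x'\in\Z$. Write
$J_n(\alpha)=\M_n(f_{\alpha,\tau}\Phi_{\alpha,\tau})$. The two orders of evaluation give
$$
\frac{\G(\tau|\tau)^n}{\G(n\tau|n\tau)}\,J_n(\alpha)=\G(\tau|\tau)^{n-1}\,\Pi(\gamma)\Pi^*(\gamma)\,J_{n-1}(\tilde\alpha).
$$
By the induction hypothesis, $J_{n-1}(\tilde\alpha)=\Pi_{n-1}(\tilde\alpha,\tau)\Pi^*_{n-1}(\tilde\alpha,\tau)$.
Then \eqref{Pirec} and its analogue for $\Pi_n^*$ show that $J_n(\alpha)=\Pi_n(\alpha,\tau)\Pi_n^*(\alpha,\tau)$. On the other hand,
$J_n(\alpha)=\Pi_n(\alpha,\tau)\langle\Phi_{\alpha,\tau},S_{\alpha,\tau}\rangle$ by \eqref{MB2}. This proves \eqref{Ram2} and completes the induction.

The derivation of \eqref{master} used only the symmetry of the kernel and formula \eqref{MB}. Hence
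\begin{equation}\label{master2}
\I=\Pi_n(\alpha,\tau)\,\langle\Phi_{\beta,\sigma},D_\nu S_{\alpha,\tau}\rangle
\end{equation}
for every $\nu$. Together with \eqref{Ram2}, this gives the following Selberg type formula.

\smallskip
{\bf Theorem 2.} Let $n\ge1$, and let the parameters satisfy \eqref{bal2}. Write
$[2\xi]R_n(\xi;\alpha,\tau)=\sum_{l=1}^{n+1}s_l(\alpha,\tau)\sin2\pi l\xi$, with $R_n$ given by \eqref{R}.
Suppose that $\nu\in\CC^n$ and $\kappa\in\CC$ obey the equations
\begin{equation}\label{match2}
\mu_l(\nu)\,s_l(\alpha,\tau)=\kappa\,s_l(\beta,\sigma),\qquad l=1,\dots,n+1.
\end{equation}
Then, with $x'=N-x$,
\begin{multline}\label{typeII}
\frac1{2^nn!}\sum_{N\in\Z^n+\nu}\int_{(\ii\R)^n}\Delta_n(x)\Delta_n(x')
\prod_{i<j}\G(\tau\pm x_i\pm x_j|\sigma\pm x_i'\pm x_j')\\
\times\prod_{i=1}^n\prod_{k=1}^6\G(\alpha_k\pm x_i|\beta_k\pm x_i')\frac{dx}{(2\pi\ii)^n}\\
=\kappa\prod_{j=1}^n\frac{\G(j\tau|j\sigma)}{\G(\tau|\sigma)}
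\prod_{k<l}\G\big(\alpha_k+\alpha_l+(j-1)\tau\,\big|\,\beta_k+\beta_l+(j-1)\sigma\big),
\end{multline}
and the left-hand side converges absolutely.

\smallskip
Let us locate the rational identities inside Theorems 1 and 2. The operator $D_0$ is the identity, and for
$\nu=(\frac12,\dots,\frac12)$ we have $(D_\nu S)(\xi)=(-1)^{\binom{n+2}2}S(\xi+\frac12)$.
Formulas \eqref{S} and \eqref{R}, taken without the balancing conditions, show that the following substitutions
only multiply $S_\alpha$ and $S_{\alpha,\tau}$ by signs:
$$
\begin{array}{l|c|c}
 & S_\alpha & S_{\alpha,\tau}\\ \hline
\text{negation of all parameters} & -1 & (-1)^n\\
\alpha_k\to\alpha_k+1\ \text{for one }k & -1 & (-1)^n\\
\xi\to\xi+\frac12\ \text{and}\ \alpha_k\to\alpha_k+\frac12\ \text{for all }k & 1 & (-1)^{n+1}\\
\tau\to\tau+1 & & (-1)^{\binom n2}
\end{array}
$$
Combining these rules, we obtain explicit solutions of \eqref{match} and \eqref{match2}.

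\smallskip
{\bf Corollary 2.} Let $\nu=(\nu_0,\dots,\nu_0)$ with $\nu_0\in\{0,\frac12\}$, and let $\alpha_k+\beta_k\in\Z+\nu_0$ for all $k$.
Under \eqref{bal1}, formula \eqref{typeI} holds with $\kappa=-1$ for $\nu_0=0$ and with $\kappa=(-1)^{\binom{n+1}2}$ for $\nu_0=\frac12$.
Under \eqref{bal2} and $\tau+\sigma=K\in\Z_{\ge0}$, formula \eqref{typeII} holds with
$\kappa=(-1)^{n+(K+2\nu_0)\binom n2}$. In both cases the integrands are rational functions.

\smallskip
If instead $\alpha_k-\beta_k\in\Z+\nu_0$ and $\tau-\sigma=K\in\Z$, the same rules multiply these values of $\kappa$ by $-1$ for type I
and by $(-1)^n$ for type II. This is the case of the complex beta integrals considered in \cite{DM,SS2}.

\medskip

It remains to study the equations for $\nu$ in arbitrary rank, and we begin with their solvability.
Each $\mu_l$ is an entire symmetric function of $t_i=-\nu_i^2$. It is therefore an entire function of the power sums
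$p_k=\sum_it_i^k$, $1\le k\le n$. Expanding the cosines in \eqref{mu}, we get
$$
\mu_l=\sum_{\lambda}c_\lambda\,m_\lambda(t)\,m_\lambda(Y_l),\qquad c_\lambda>0,\qquad Y_l=(j^2)_{1\le j\le n+1,\ j\ne l}.
$$
Here $\lambda$ runs over partitions of length $\ell(\lambda)\le n$, the $m_\lambda$ are the monomial symmetric polynomials,
and $c_\lambda$ does not depend on $l$. Let $|\lambda|=k\le n$. By M\"obius inversion over set partitions,
$(-1)^{\ell(\lambda)}m_\lambda$ is a polynomial in $-p_1,\dots,-p_k$ with nonnegative coefficients, and the coefficient of $-p_k$
is positive. The power sums of $Y_l$ have the form ${\rm const}-l^{2s}$. Hence $(-1)^{\ell(\lambda)}m_\lambda(Y_l)$ is a polynomial in $l^2$ of
degree $k$ with positive leading coefficient. Only the terms with $|\lambda|=k$ contribute to $\partial\mu_l/\partial p_k$ at $p=0$,
so this derivative is a polynomial in $l^2$ of degree exactly $k$.

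These $n$ derivatives and the constant $\mu_l(0)=1$ are thus linearly independent as vectors indexed by $l=1,\dots,n+1$.
Therefore the map $p\mapsto(\mu_1:\dots:\mu_{n+1})\in\mathbb P^n$ is biholomorphic near $p=0$.
The $\mu_l$ are polynomials in $\cos2\pi\nu_i$, so the image of the map is a constructible set, and it contains a neighbourhood of
$(1:\dots:1)$. Consequently, some homogeneous polynomial $Z$ of positive degree with $Z(1,\dots,1)\ne0$ vanishes on the complement of the image.
Equations \eqref{match} then have a solution with $\kappa\ne0$ whenever
$$
\prod_ls_l(\alpha)\ne0,\qquad Z\Big(\frac{s_1(\beta)}{s_1(\alpha)},\dots,\frac{s_{n+1}(\beta)}{s_{n+1}(\alpha)}\Big)\ne0,
$$
and the same holds for \eqref{match2}.

These conditions hold generically. To see this, it suffices to find one point where all $s_l$ are nonzero and to take both
sets of parameters equal to it. For type I take $\alpha_k=1/(2n+4)$. Then $s_l$ is a nonzero multiple of $\sin(\pi l/(n+2))$.
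For type II take $\tau=0$ and $\alpha_k=\frac16$. By \eqref{rec}, $S_{\alpha,0}$ is then a nonzero multiple of
$\sin2\pi\xi\,(B-2A\cos2\pi\xi)^n$ with $A,B>0$, and its $n+1$ coefficients strictly alternate in sign.

We turn to necessity. Identity \eqref{rat} holds for all admissible discrete parameters at once. Accordingly, we ask when
\eqref{typeI} or \eqref{typeII} holds for all the vectors $\beta+m$, where $m$ is an integer vector with zero sum.
These shifts preserve $S_\beta$ and $S_{\beta,\sigma}$. For type I, by \eqref{master} and \eqref{Ram}, the requirement is that
$D_\nu S_\alpha-\kappa S_\beta$ pair to zero with every $\Phi_{\beta+m}$. For type II the same follows from \eqref{master2} and \eqref{Ram2}.
So it is enough to show that these functions span $\A$ for generic parameters.

For type I, suppose that $\Pi^*(b)\ne0$ and that $b_1^2,\dots,b_{n+1}^2$ are distinct, where $b=\beta-e_1$.
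By \eqref{Psi}, the map $\Psi$ is then an isomorphism onto $V$. By \eqref{ev}, the functions $\Phi_{b+e_k}$, $1\le k\le n+1$,
form a basis of $\A$.

For type II, we show that the $n+1$ functions $\Phi_{\beta-s(e_1-e_2),\sigma}$, $0\le s\le n$, are generically independent.
By analyticity we may take $\sigma=0$. Then
$$
\Phi_{\beta,0}(x)=\prod_{i<j}[x_j\pm x_i]\prod_i\phi_\beta(x_i),
$$
where $\phi_\beta$ is the function $\Phi_\beta$ of rank one. The $n$-th tensor powers of $n+1$ pairwise nonproportional vectors
are linearly independent. So it suffices to find, for each $s\ge1$, one balanced $\beta$ such that $\phi_\beta$ and
$\phi_{\hat\beta}$ are not proportional, where $\hat\beta=\beta-s(e_1-e_2)$. Choose $\beta$ generic subject to $\beta_1+\beta_3=1$.
By \eqref{G2}, $\phi_\beta$ is a nonzero multiple of $[\beta_1\pm x][2x]$. By \eqref{Ram}, we have
$\langle\phi_\beta,S_\beta\rangle=\Pi^*(\beta)=0$, while $\langle\phi_{\hat\beta},S_\beta\rangle=\Pi^*(\hat\beta)\ne0$.
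Hence the two functions are not proportional, and we arrive at the last statement.

\smallskip
{\bf Theorem 3.} Let $n\ge1$.

(a) For all balanced parameters outside a proper analytic subset, equations \eqref{match} and \eqref{match2}
have a solution $(\nu,\kappa)$ with $\kappa\ne0$.

(b) Let $\beta$ (for type II, the pair $(\beta,\sigma)$) lie outside a certain proper analytic subset. Let the other parameters be
arbitrary subject to \eqref{bal1} or \eqref{bal2}, and fix any $\nu$ and $\kappa$. Then formula \eqref{typeI}, respectively \eqref{typeII},
holds for all integer shifts of $\beta$ with zero sum if and only if \eqref{match}, respectively \eqref{match2}, is satisfied.

\smallskip
In particular, the values $\nu=0,\frac12$ in \eqref{rat} cannot be kept for generic complex $N_k$, even if one admits an extra
factor that is invariant under these shifts. The local part of the proof also shows that an identity of Corollary 2 is a limit of identities with generic parameters
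whenever all its coefficients $s_l$ are nonzero. For $\nu_0=\frac12$ one uses here that adding $\frac12$ to all $\nu_i$ changes each $\mu_l$ by a sign only.

Some questions remain open. For $n\ge2$ we have not described the exceptional set in Theorem 3(a), although
\eqref{master} and \eqref{master2} hold on it as well. We have not treated the beta integrals on the root system $A_n$.
Nor have we found an extension to complex $N_k$ of the $W(E_7)$ transformation of \cite{SS}. With eight parameters there are
three sines to match instead of two, so a single shift $\nu$ is unlikely to suffice there.

\end{document}
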